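\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\fy}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Degree one equivariant wave maps]{A short proof of the classification of degree one equivariant wave maps with energy below $3\E(Q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
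C\^ote, Kenig, Lawrie and Schlag proved that a $1$-equivariant wave map $\R^{1+2}\to\Sp^2$ of degree one, with less than three times the energy of the harmonic map $Q$, splits asymptotically into one rescaled copy of $Q$ and radiation. We prove this theorem, for both blow-up and global solutions, from the local Cauchy theory and elementary identities. The main step is to use the gradient of the static energy as a multiplier. This produces a Palais--Smale sequence for the pendulum equation, and takes the place of the bubbling analysis, profile decompositions and exterior energy estimates of earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the classification theorem of C\^ote, Kenig, Lawrie and Schlag \cite{CKLS1,CKLS2} for wave maps from $\R^{1+2}$ to the round sphere. Such a map is $1$-equivariant if, in polar coordinates $(r,\om)$ on the plane, it can be written as
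\[
U(t,r,\om)=(\sin\psi(t,r)\cos\om,\ \sin\psi(t,r)\sin\om,\ \cos\psi(t,r)).
\]
The angle $\psi$ then solves
\begin{equation}\label{cp}
\psi_{tt}-\psi_{rr}-\frac1r\psi_r+\frac{\sin\psi\cos\psi}{r^2}=0,
\end{equation}
and the pair $\vec\psi=(\psi,\psi_t)$ has constant energy
\[
\E(\vec\psi)=\int_0^\infty\Big(\psi_t^2+\psi_r^2+\frac{\sin^2\psi}{r^2}\Big)\,r\,dr.
\]
For $n\in\Z$, let $\HH_n$ be the set of finite energy pairs $\vec\phi=(\phi_0,\phi_1)$ with $\phi_0(0)=0$ and $\phi_0(\infty)=n\pi$. We call $n$ the degree. Distances in $\HH_n$ are measured by the norm
\[
\|\vec\phi\|_{H\times L^2}^2:=\int_0^\infty\Big(\phi_1^2+(\p_r\phi_0)^2+\frac{\phi_0^2}{r^2}\Big)\,r\,dr,
\]
which is conserved by the linearized equation
\begin{equation}\label{lin}
\fy_{tt}-\fy_{rr}-\frac1r\fy_r+\frac1{r^2}\fy=0.
\end{equation}
The least energy in $\HH_1$ is that of the harmonic map $Q(r)=2\arctan r$, namely $\E(Q):=\E(Q,0)=4$. We prove the following result, which is \cite[Theorem~1.1]{CKLS2}. Its first part comes from \cite{CKLS1}.

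\begin{thm}[Degree one solutions with energy below $3\E(Q)$]\label{main}
Let $\vec\psi(t)\in\HH_1$ be a solution of \eqref{cp} on its maximal forward interval $[0,T_+)$, with
\[
\E(\vec\psi)=\E(Q)+\eta<3\E(Q).
\]
\begin{itemize}
\item[$(1)$] \textbf{Blow-up.} Suppose that $T_+<\infty$, and rescale so that $T_+=1$. There are $\vec\fy\in\HH_0$ with $\E(\vec\fy)=\eta$ and a continuous $\la:[0,1)\to(0,\infty)$ with $\la(t)=o(1-t)$ such that
\[
\vec\psi(t)=\vec\fy+(Q(\cdot/\la(t)),0)+\vec\epsilon(t).
\]
\item[$(2)$] \textbf{Global existence.} Suppose that $T_+=\infty$. There are a solution $\vec\fy_L(t)\in\HH_0$ of \eqref{lin} and a continuous $\la:[0,\infty)\to(0,\infty)$ with $\la(t)=o(t)$ such that
\[
\vec\psi(t)=\vec\fy_L(t)+(Q(\cdot/\la(t)),0)+\vec\epsilon(t).
\]
\end{itemize}
In both cases $\vec\epsilon(t)\in\HH_0$ and $\|\vec\epsilon(t)\|_{H\times L^2}\to0$ as $t\to T_+$.
\end{thm}

\begin{rem}
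The proof in \cite{CKLS1,CKLS2} combines Struwe's bubbling analysis \cite{St}, a scattering theorem in $\HH_0$ below $2\E(Q)$, linear and nonlinear profile decompositions based on \cite{BG}, and the exterior energy estimates of \cite{CKS}. C\^ote \cite{Co15} later obtained a decomposition along a sequence of times at every energy. Jia and Kenig \cite{JK} reproved it with a second virial identity in place of the exterior energy estimates. Their argument, followed by the variational step of \cite{CKLS1,CKLS2}, is the most direct earlier route to Theorem~\ref{main} that we know. It still requires bubbling, a profile decomposition, and a choice of times adapted to two maximal functions. The full soliton resolution, due to Duyckaerts, Kenig, Martel and Merle \cite{DKMM} and to Jendrej and Lawrie \cite{JL}, also contains Theorem~\ref{main}, and builds on the sequential result. None of these results is used here.
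\end{rem}

\begin{rem}
Our argument rests on one observation. In the variable $x=\log r$, equation \eqref{cp} reads
\begin{equation}\label{cpx}
r^2\psi_{tt}=\psi_{xx}-\sin\psi\cos\psi.
\end{equation}
We test a truncation of this equation against
\[
M=(4-\p_x^2)^{-1}(-\psi_{xx}+\sin\psi\cos\psi),
\]
which is the gradient of the static energy for an inner product on $H^1(\R_x)$. The right side of \eqref{cpx} yields a negative term that controls $\|M\|_{H^1}^2$. On the left side we must control $M_t$. The kernel of $(4-\p_x^2)^{-1}$ decays faster than the weight $r=e^x$ grows, so $M_t$ is bounded in $L^2(r\,dr)$ by $\psi_t$, and the usual virial identity absorbs this term. Hence both $\psi_t$ and $M$ are small at most times, at all scales inside the light cone at once. What remains is a problem about an ordinary differential equation.
\end{rem}

\begin{rem}
Several ideas are borrowed. Pairing the velocity with the gradient of the energy is a device from the theory of damped wave equations; see Haraux and Jendoubi \cite{HJ}. We are not aware of an earlier use of it for the present problem. The virial identity and the estimates along characteristics go back to Shatah and Tahvildar-Zadeh \cite{STZ92,STZ94} and Christodoulou and Tahvildar-Zadeh \cite{CTZ}. We condense the latter estimates into a single inequality, Lemma~\ref{rect}. The radiation is built from a radiation field, as in \cite{F,DKM}. Energy quantization for Palais--Smale sequences is a classical theme \cite{St84}, and our proof of it uses the multiplier $\sin2\psi$ of \cite{JK}. Finally, the passage from the limit of the energy to a decomposition at all times follows \cite{CKLS1,CKLS2}. Apart from the local Cauchy theory, everything we need is proved below.
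\end{rem}

\section{Preliminaries}

We write $\E_{r_1}^{r_2}$ for the energy in the region $r_1\le r\le r_2$, and we localize norms in the same way. The space $L^2$ refers to the measure $r\,dr$ unless another is specified. A function of $r$ is also regarded as a function of $x=\log r$, and $\|\cdot\|_2$ denotes the norm of $L^2(\R,dx)$. Thus $H=H^1(\R_x)$ and
\[
\E(\vec\phi)=\|r\phi_1\|_2^2+\|\p_x\phi_0\|_2^2+\|\sin\phi_0\|_2^2.
\]
Since the sine is $1$-Lipschitz, we have on every interval
\begin{equation}\label{lip}
\big|\E_{r_1}^{r_2}(\vec\phi+\vec\zeta)^{1/2}-\E_{r_1}^{r_2}(\vec\phi)^{1/2}\big|\le\|\vec\zeta\|_{H\times L^2(r_1\le r\le r_2)}.
\end{equation}
With $G(y):=\int_0^y\abs{\sin\theta}\,d\theta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{G}
\abs{G(\phi_0(r_2))-G(\phi_0(r_1))}\le\|\p_r\phi_0\|_{L^2(r_1,r_2)}\Big\|\frac{\sin\phi_0}{r}\Big\|_{L^2(r_1,r_2)}\le\frac12\E_{r_1}^{r_2}(\vec\phi).
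\end{equation}
It follows that a finite energy map has limits in $\pi\Z$ at $r=0$ and $r=\infty$, and that $\E\ge4\abs n$ on $\HH_n$.

\begin{lem}\label{small}
Let $0\le r_1<r_2\le\infty$ and $i\in\Z$. Suppose that $\E_{r_1}^{r_2}(\vec\phi)<1$ and that $\abs{\phi_0-i\pi}\le\pi/3$ at some point of $[r_1,r_2]$. Then
\[
\|\vec\phi-(i\pi,0)\|_{H\times L^2(r_1\le r\le r_2)}^2\le3\,\E_{r_1}^{r_2}(\vec\phi).
\]
\end{lem}

\begin{proof}
We have $G(\pi/2)-G(\pi/3)=1/2$. So \eqref{G} gives $\abs{\phi_0-i\pi}\le\pi/2$ on the whole interval, and hence $\abs{\phi_0-i\pi}\le\frac\pi2\abs{\sin\phi_0}$.
\end{proof}

In particular $\HH_0=H\times L^2$, and each $\HH_n$ is a translate of this space.

We use the standard local Cauchy theory; see \cite{STZ94}, \cite[Chapter~8]{SS} and \cite{CKM}. Data in $\HH_n$ generate a unique maximal solution $\vec\psi\in C([0,T_+);\HH_n)$, whose energy is constant, and the following hold.
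\begin{itemize}
\item[(C1)] On each compact time interval, $\vec\psi$ is a uniform limit in $\HH_n$ of solutions that correspond to smooth maps $U$.
\item[(C2)] If $T_+<\infty$, then $\vec\psi(t)$ has no limit in $\HH_n$ as $t\to T_+$.
\end{itemize}
Pointwise computations below are made for smooth solutions. We only use their integrated consequences, which are stable under the convergence in (C1) and therefore hold for all finite energy solutions.

As in \cite{JL}, we treat the two cases of the theorem together by replacing $t$ with $1-t$ in the blow-up case. From now on $\vec\psi(t)\in\HH_n$ is a solution on an interval $I$, and either
\begin{equation}\label{conv}
I=(0,1]\ \text{ with blow-up at }\ T_*:=0,\qquad\text{or}\qquad I=[0,\infty)\ \text{ and }\ T_*:=\infty.
\end{equation}

The next lemma is the variational characterization of $Q$; compare \cite{Co05,CKLS1}.

\begin{lem}\label{var}
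Let $\vec a=(a_0,a_1)\in C(I;\HH_1)$ satisfy $\E(\vec a(t))\to4$ as $t\to T_*$. Then there is a continuous $\la:I\to(0,\infty)$ such that
\[
\|\vec a(t)-(Q(\cdot/\la(t)),0)\|_{H\times L^2}\to0\quad\text{as }t\to T_*.
\]
\end{lem}

\begin{proof}
Put $q(x)=Q(e^x)$, so that $q'=\sin q=\sech x$ and $q(0)=\pi/2$. Bogomol'nyi's identity
\[
\E(\vec a)=4+\|a_1\|_{L^2}^2+\|\p_xa_0-\sin a_0\|_2^2
\]
shows that the last two terms tend to zero. Choose $y(t)$ with $a_0(t,y(t))=\pi/2$ and set $b(t,x)=a_0(t,x+y(t))$. By Gronwall's inequality, $b(t)\to q$ uniformly on each interval $[-R,R]$, and hence in $H^1(-R,R)$. The total energies converge as well, so the energy of $b(t)$ in $\abs x\ge R$ tends to that of $q$, which is small for large $R$. Lemma~\ref{small}, applied to the two tails, gives $\|b(t)-q\|_H\to0$.

To obtain a continuous scale, consider
\[
\Phi(t,y):=\int_\R\sin^2a_0(t,x)\,\tanh(x-y)\,dx.
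\]
This function is continuous. For fixed $t$ it is strictly decreasing in $y$ and changes sign. Its unique zero, which we call $\log\la(t)$, is thus continuous in $t$. For $c\ne0$, the value $\Phi(t,y(t)+c)$ tends to $\int\sech^2x\,\tanh(x-c)\,dx$, which has the sign of $-c$. Therefore $\log\la(t)-y(t)\to0$, and the lemma follows.
\end{proof}

\subsection{Properties of wave maps in the light cone}

We first show that the energy inside the cone has a limit and avoids the self-similar region. This is known; see \cite{STZ92} for blow-up solutions and \cite[Proposition~2.1]{CKLS2} for global ones.

\begin{prop}\label{cone}
There is a number $E_*\in[0,\E(\vec\psi)]$ such that for every $\de\in(0,1)$,
\begin{equation}\label{Estar}
\E_0^{\de t}(\vec\psi(t))\to E_*\quad\text{as }t\to T_*.
\end{equation}
Moreover,
\begin{align}
\lim_{A\to\infty}\lim_{t\to\infty}\E_0^{t-A}(\vec\psi(t))&=E_*\quad\text{if }T_*=\infty,\label{Eglob}\\
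\lim_{\rho\to0}\limsup_{t\to0}\E_0^{\rho}(\vec\psi(t))&=E_*\quad\text{if }T_*=0.\label{Ebu}
\end{align}
\end{prop}

For the proof, define two $\R^2$-valued functions and the local energy by
\[
\al:=\sqrt r\Big(\psi_t+\psi_r,\frac{\sin\psi}r\Big),\qquad
\be:=\sqrt r\Big(\psi_t-\psi_r,\frac{\sin\psi}r\Big),\qquad
m:=\E_0^r(\vec\psi(t)).
\]
Then $m_r=\frac12(\abs\al^2+\abs\be^2)$, and \eqref{cp} gives $m_t=2r\psi_t\psi_r=\frac12(\abs\al^2-\abs\be^2)$. In the null coordinates $u=t-r$ and $v=t+r$, this says
\begin{equation}\label{flux}
\p_vm=\tfrac12\abs\al^2,\qquad\p_um=-\tfrac12\abs\be^2.
\end{equation}
So the continuous function $m(u,v)$ is nondecreasing in $v$ and nonincreasing in $u$. Equation \eqref{cp} also gives
\[
r(\p_t+\p_r)\be=\begin{pmatrix}1/2&-\cos\psi\\ \cos\psi&-1/2\end{pmatrix}\al.
\]
From this and its time-reversed version we get
\begin{equation}\label{transport}
\abs{(\p_t+\p_r)\be}\le\frac{3\abs\al}{2r},\qquad\abs{(\p_t-\p_r)\al}\le\frac{3\abs\be}{2r}.
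\end{equation}
The first bound says that $\abs{\p_v\be}\le\frac32\abs\al/(v-u)$. By Cauchy--Schwarz and \eqref{flux},
\begin{equation}\label{ray}
\abs{\be(u,v')-\be(u,v)}^2\le\frac5{v-u}\big(m(u,v')-m(u,v)\big)\qquad\text{for }u<v<v'.
\end{equation}

\begin{lem}\label{rect}
Let $u_0<u<v<v'$, and suppose that $t\in I$ throughout the null rectangle $[u_0,u]\times[v,v']$. Then
\begin{multline}\label{four}
m(u_0,v')-m(u,v)\\
\le\Big(\frac{v-u_0}{v-u}\Big)^5\Big(\big[m(u_0,v')-m(u_0,v)\big]+2\big[m(u_0,v')-m(u,v')\big]\Big).
\end{multline}
\end{lem}

\begin{proof}
Regard the left side as a function $Y(u)$. Monotonicity gives $m(u,v')-m(u,v)\le Y(u)$. Hence, by \eqref{flux} and \eqref{ray},
\[
Y'(u)=\tfrac12\abs{\be(u,v)}^2\le\abs{\be(u,v')}^2+\frac5{v-u}Y(u).
\]
Multiply by $(v-u)^5$ and integrate from $u_0$, using $\abs{\be(u,v')}^2=-2\p_um(u,v')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cone}]
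Take $u=(1-\de)t$ and $v=(1+\de)t$, so that $m(u,v)=\E_0^{\de t}(\vec\psi(t))$. Let $L$ be the lower limit of this quantity as $t\to T_*$. For $u_0\ge0$, the prefactor in \eqref{four} is at most $\de^{-5}$.

Suppose that $T_*=\infty$. By monotonicity we may define $m(u,\infty):=\lim_{v\to\infty}m(u,v)$ and $E_*:=\lim_{u\to\infty}m(u,\infty)$. This is \eqref{Eglob}. Letting $v'\to\infty$ and then $t\to\infty$ in \eqref{four}, we find
\[
m(u_0,\infty)-L\le2\de^{-5}\big(m(u_0,\infty)-E_*\big).
\]
Sending $u_0\to\infty$ gives $L\ge E_*$. Since $m(u,v)\le m(u,\infty)\to E_*$, we obtain \eqref{Estar}.

Suppose that $T_*=0$, and define $E_*:=\lim_{v\to0}m(0,v)$. Take $u_0=0$ and fix $v'\in(0,1)$. Letting $t\to0$ in \eqref{four}, we find
\[
m(0,v')-L\le\de^{-5}\big(m(0,v')-E_*\big).
\]
Sending $v'\to0$ gives $L\ge E_*$. Since $m(u,v)\le m(0,v)\to E_*$, we again obtain \eqref{Estar}. Finally, if $t+\rho<v'$, then
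\[
\E_0^\rho(\vec\psi(t))=m(t-\rho,t+\rho)\le m(t-\rho,v').
\]
Let $t$, then $\rho$, then $v'$ tend to zero. This gives the upper bound in \eqref{Ebu}, and \eqref{Estar} gives the lower bound.
\end{proof}

\section{Profiles for wave maps of finite energy}

We deduce Theorem~\ref{main} from the following proposition, in which neither the degree nor the energy is restricted. It can also be derived from the sequential decomposition of \cite{Co15,JK}.

\begin{prop}\label{quant}
Let $\vec\psi(t)\in\HH_n$ be as in \eqref{conv}. There are integers $\ell$ and $k\ge0$ with $k\equiv\ell\pmod2$, and a radiation term $\vec\fy(t)$, such that $\vec a(t):=\vec\psi(t)-\vec\fy(t)\in\HH_\ell$ satisfies
\begin{equation}\label{alim}
\E(\vec a(t))\to4k,\qquad\|\vec a(t)-(\ell\pi,0)\|_{H\times L^2(r\ge t/2)}\to0\qquad\text{as }t\to T_*.
\end{equation}
In addition:
\begin{itemize}
\item[$(a)$] If $T_*=0$, then $\vec\fy\in\HH_{n-\ell}$ does not depend on $t$, $k\ge1$, and $\E(\vec\psi)=4k+\E(\vec\fy)$.
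\item[$(b)$] If $T_*=\infty$, then $\vec\fy(t)\in\HH_0$ solves \eqref{lin}, $\ell=n$, and $4k\le\E(\vec\psi)$.
\end{itemize}
\end{prop}

There are three steps. We first remove the radiation, which leaves the energy $E_*$. Next we find almost harmonic maps whose energies tend to $E_*$. Lastly we show that such a limit is a multiple of $4$.

\subsection{Extraction of the radiation}

\begin{prop}\label{rad}
There are $\ell\in\Z$ and $\vec\fy(t)$ such that for every $\de\in(0,1)$,
\begin{equation}\label{radlim}
\|\vec\fy(t)\|_{H\times L^2(r\le\de t)}+\|\vec\psi(t)-(\ell\pi,0)-\vec\fy(t)\|_{H\times L^2(r\ge\de t)}\to0\quad\text{as }t\to T_*.
\end{equation}
If $T_*=0$, then $\vec\fy\in\HH_{n-\ell}$ does not depend on $t$, $E_*>0$, and $\E(\vec\psi)=E_*+\E(\vec\fy)$. If $T_*=\infty$, then $\vec\fy(t)\in\HH_0$ solves \eqref{lin} and $\ell=n$.
\end{prop}

\begin{proof}
In this proof $\al$ and $\be$ are written as functions of $(t,r)$.

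\smallskip
\emph{The case $T_*=0$.} Fix $\rho>0$. By \eqref{transport}, the maps $t\mapsto\be(t,\cdot+t)$ and $t\mapsto\al(t,\cdot-t)$ are Lipschitz for small $t$, with values in $L^2((\rho,\infty),dr)$. So they converge as $t\to0$. Since $\rho$ is arbitrary and translations act continuously, $\al(t)$ and $\be(t)$ also converge in this space. In addition,
\[
\|(\psi(t)-\psi(t'))/r\|_{L^2(r\ge\rho)}\le\rho^{-1}\abs{t-t'}\,\E(\vec\psi)^{1/2}.
\]
Hence there is a pair $\vec\psi^*$ with $\|\vec\psi(t)-\vec\psi^*\|_{H\times L^2(r\ge\rho)}\to0$ for every $\rho>0$. By \eqref{Ebu}, its energy is $\E(\vec\psi)-E_*$. Define $\ell$ by $\psi^*(0)=\ell\pi$, and set $\vec\fy:=\vec\psi^*-(\ell\pi,0)\in\HH_{n-\ell}$. Then $\|\vec\fy\|_{H\times L^2(r\le\rho)}\to0$ as $\rho\to0$.

By \eqref{Estar} and \eqref{Ebu}, $\limsup_{t\to0}\E_{\de t}^\rho(\vec\psi(t))\to0$ as $\rho\to0$. Also $\psi(t,\rho)\to\psi^*(\rho)$, which is close to $\ell\pi$ when $\rho$ is small. Lemma~\ref{small} yields
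\[
\lim_{\rho\to0}\limsup_{t\to0}\|\vec\psi(t)-(\ell\pi,0)\|_{H\times L^2(\de t\le r\le\rho)}=0.
\]
Together with the convergence on $r\ge\rho$, this proves \eqref{radlim}.

If $E_*$ were zero, then \eqref{Ebu} and Lemma~\ref{small} would show that $\limsup_{t\to0}\|\vec\psi(t)\|_{H\times L^2(r\le\rho)}\to0$ as $\rho\to0$. The family $\vec\psi(t)$ would then be Cauchy in $\HH_n$ as $t\to0$, contrary to (C2).

\smallskip
\emph{The case $T_*=\infty$.} Fix $A>0$. For $t'>t>A$, \eqref{ray} implies
\[
\int_{-A}^A\abs{\be(t',t'-u)-\be(t,t-u)}^2\,du\le\frac{5A\,\E(\vec\psi)}{t-A}.
\]
Thus $\be(t,t-\cdot)$ converges in $L^2_{\mathrm{loc}}(\R)$ to some $F$, and $F\in L^2(\R)$ by the energy bound. Consequently
\[
\int_{t-A}^{t+A}\abs\al^2\,dr=2\,\E_{t-A}^{t+A}(\vec\psi(t))-\int_{t-A}^{t+A}\abs\be^2\,dr
\]
has a limit as $t\to\infty$, because $\E_0^{t\pm A}(\vec\psi(t))$ is monotone in $t$. By \eqref{flux}, the integral of the left side over $t>A$ is at most $2A\,\E(\vec\psi)$. So the limit is zero.

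Outside the strip $\abs{r-t}\le A$, we use \eqref{Estar}, \eqref{Eglob} and the bound $\E_{t+A}^\infty(\vec\psi(t))\le\E_A^\infty(\vec\psi(0))$, which follows from \eqref{flux}. They give
\[
\lim_{A\to\infty}\limsup_{t\to\infty}\big(\E_{\de t}^{t-A}(\vec\psi(t))+\E_{t+A}^\infty(\vec\psi(t))\big)=0.
\]
We conclude that
\begin{equation}\label{field}
\int_{\de t}^\infty\big(\abs{\al(t,r)}^2+\abs{\be(t,r)-F(t-r)}^2\big)\,dr\to0.
\end{equation}
In particular $\|\sin\psi/r\|_{L^2(r\ge\de t)}\to0$. By the first inequality in \eqref{G}, $\psi(t)\to n\pi$ uniformly on $r\ge\de t$, so $\abs{\psi-n\pi}\le2\abs{\sin\psi}$ there for large $t$. Write the first component of $F$ as $2f$, and put
\[
D\phi:=(\phi_t,\phi_r,\phi/r),\qquad R_f(t,r):=r^{-1/2}f(t-r)\,(1,-1,0).
\]
Then \eqref{field} shows that $\|D(\psi-n\pi)(t)-R_f(t)\|_{L^2(r\ge\de t)}\to0$. Clearly $\|R_f(t)\|_{L^2(r\le\de t)}\to0$. To prove \eqref{radlim} with $\ell=n$, it is therefore enough to find a solution $\fy$ of \eqref{lin} with
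\begin{equation}\label{match}
\|D\fy(t)-R_f(t)\|_{L^2}\to0\quad\text{as }t\to\infty.
\end{equation}

Assume first that $f=g'$ with $g\in C_c^\infty(\R)$. For large $t$, the function $\phi:=r^{-1/2}g(t-r)$ satisfies \eqref{match}. It solves \eqref{lin} with right side $\frac34r^{-5/2}g(t-r)$, whose $L^2$ norm is $O(t^{-2})$ and hence integrable in time. Duhamel's formula provides an exact solution $\fy$ with $\|\vec\fy(t)-\vec\phi(t)\|_{H\times L^2}\to0$, which proves \eqref{match} for such $f$.

Now $\|R_f(t)\|_{L^2}$ increases to $\sqrt2\|f\|_{L^2(\R)}$, and \eqref{lin} conserves the $H\times L^2$ norm. So the linear map $f\mapsto\fy$ satisfies $\|\vec\fy(t)\|_{H\times L^2}=\sqrt2\|f\|_{L^2(\R)}$ for all $t$. The functions $g'$ are dense in $L^2(\R)$, and \eqref{match} follows for every $f$ by approximation.
\end{proof}

\subsection{Almost harmonic maps near $t=T_*$}

This is the main step. Let $\ell$ be the integer given by Proposition~\ref{rad}.

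\begin{prop}\label{PS}
There is a sequence $(z_j,0)\in\HH_\ell$ such that
\begin{equation}\label{PSlim}
\E(z_j,0)\to E_*,\qquad\|\p_x^2z_j-\sin z_j\cos z_j\|_2\to0.
\end{equation}
\end{prop}

\begin{proof}
Fix $\de\in(0,1/4)$ and consider times $t\in[\tau,2\tau]$, where $\tau\to T_*$. Below, $o(1)$ refers to this limit with $\de$ fixed, and is uniform in $t$.

\smallskip
\emph{Truncation.} Fix a smooth cutoff function of $x$, and translate it to obtain $\chi$ with $\chi=1$ for $r\le\de\tau$ and $\chi=0$ for $r\ge2\de\tau$. Set
\[
w:=\ell\pi+\chi\cdot(\psi-\ell\pi),
\]
so that $\vec w(t)\in\HH_\ell$. By \eqref{cpx},
\begin{equation}\label{weq}
r^2w_{tt}=w_{xx}-\sin w\cos w+h,
\end{equation}
where
\[
h=-2\chi_x\psi_x-\chi_{xx}(\psi-\ell\pi)+\sin w\cos w-\chi\sin\psi\cos\psi.
\]
The function $h$ is supported in $\de\tau\le r\le2\de\tau$ and satisfies $\abs h\le C(\abs{\psi_x}+\abs{\psi-\ell\pi})$. This region lies in $\de t/2\le r\le t/2$, where the $H\times L^2$ norm of $\vec\psi(t)-(\ell\pi,0)$ tends to zero by \eqref{radlim}. Using also \eqref{Estar}, we obtain
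\begin{equation}\label{wsmall}
\|h(t)\|_2=o(1),\qquad\E(\vec w(t))=E_*+o(1).
\end{equation}

\smallskip
\emph{The multiplier.} At each time, let $M\in H$ be the solution of
\begin{equation}\label{Mdef}
(4-\p_x^2)M=-w_{xx}+\sin w\cos w,
\end{equation}
whose right side belongs to $H^{-1}(\R)$. Testing against $M$ gives
\begin{equation}\label{Mtest}
\|M\|_H^2\le\int(M_x^2+4M^2)\,dx=\int(w_xM_x+M\sin w\cos w)\,dx,
\end{equation}
and hence $\|M\|_H\le\E(\vec w)^{1/2}$. The bounded function $z:=w-M$ solves
\begin{equation}\label{zeq}
(4-\p_x^2)z=4w-\sin w\cos w.
\end{equation}
Thus $z=K*(4w-\sin w\cos w)$ with $K(x)=\frac14e^{-2\abs x}$, and $z_t=K*((4-\cos2w)w_t)$. Since $r=e^x$, it follows that
\[
\abs{rz_t}\le5\,(e^xK)*\abs{rw_t}.
\]
We have $\int e^xK\,dx=1/3$, so Young's inequality gives $\|rz_t\|_2\le\frac53\|rw_t\|_2$. Therefore
\begin{equation}\label{Mt}
\|rM_t\|_2\le3\|rw_t\|_2.
\end{equation}

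\smallskip
\emph{The virial inequality.} By \eqref{weq}, \eqref{Mtest} and \eqref{Mt},
\[
\frac d{dt}\int r^2w_tM\,dx\le3\|rw_t\|_2^2-\|M\|_H^2+\int hM\,dx.
\]
Next, $(w_{xx}-\sin w\cos w)w_x=\frac12\p_x(w_x^2-\sin^2w)$ has integral zero, and $\int r^2w_tw_{tx}\,dx=-\|rw_t\|_2^2$. So
\[
\frac d{dt}\int r^2w_tw_x\,dx=-\|rw_t\|_2^2+\int hw_x\,dx.
\]
For $V(t):=\int r^2w_t(4w_x+M)\,dx$, we deduce that
\begin{equation}\label{virial}
\int_\tau^{2\tau}\big(\|rw_t\|_2^2+\|M\|_H^2\big)\,dt\le V(\tau)-V(2\tau)+\int_\tau^{2\tau}\|h\|_2\|4w_x+M\|_2\,dt.
\end{equation}
Each term here depends continuously on $\vec\psi\in C([\tau,2\tau];\HH_n)$. By (C1), \eqref{virial} holds for all finite energy solutions.

We have $\|4w_x+M\|_2\le5\E(\vec w)^{1/2}$, and $w_t$ vanishes for $r\ge2\de\tau$. Hence $\abs V\le10\de\tau\,\E(\vec w)$. Dividing \eqref{virial} by $\tau$ and using \eqref{wsmall}, we arrive at
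\[
\frac1\tau\int_\tau^{2\tau}\big(\|rw_t\|_2^2+\|M\|_H^2\big)\,dt\le20\de E_*+o(1).
\]
The integrand equals $\|\vec w-(z,0)\|_{H\times L^2}^2$.

Now take $\de_j\to0$, then $\tau_j$ close enough to $T_*$, and then a time $t_j\in[\tau_j,2\tau_j]$ at which the integrand does not exceed its average. Let $\vec w_j$, $M_j$, $z_j$ be the corresponding functions at time $t_j$. Then $\E(\vec w_j)\to E_*$ and $\|\vec w_j-(z_j,0)\|_{H\times L^2}\to0$. By \eqref{lip}, $\E(z_j,0)\to E_*$. Finally, \eqref{zeq} gives
\[
\abs{\p_x^2z_j-\sin z_j\cos z_j}=\abs{-4M_j+\sin w_j\cos w_j-\sin z_j\cos z_j}\le5\abs{M_j},
\]
and $\|M_j\|_2\to0$.
\end{proof}

\subsection{Quantization of the energy}

The last step concerns functions of one variable. Primes denote derivatives in $x$.

\begin{lem}\label{ode}
If $(z_j,0)\in\HH_\ell$ satisfies \eqref{PSlim}, then $E_*=4k$ for an integer $k\ge0$ with $k\equiv\ell\pmod2$.
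\end{lem}

\begin{proof}
We drop the index $j$ and write $s=\sin z$ and $f=z''-\sin z\cos z$. Both $z'$ and $s$ belong to $H^1(\R)$. The function $(z')^2-s^2$ vanishes at $\pm\infty$ and has derivative $2z'f$, so its supremum norm is at most $2\|z'\|_2\|f\|_2=o(1)$. Hence, for large $j$, there are numbers $\s=\s_j\in(0,1)$ with $\s_j\to0$ and
\begin{equation}\label{equi}
\big|\abs{z'}-\abs s\big|\le\s\quad\text{on }\R.
\end{equation}
An integration by parts gives
\[
-\int f\sin z\cos z\,dx=\int\big((1-2s^2)(z')^2+s^2(1-s^2)\big)\,dx,
\]
and the left side is $o(1)$. Rearranging,
\begin{align*}
\E(z,0)&=\int s^2\big(2(z')^2+s^2\big)\,dx+o(1)\\
&=3\int\abs s^3\abs{z'}\,dx+\int s^2\big(2\abs{z'}-\abs s\big)\big(\abs{z'}-\abs s\big)\,dx+o(1).
\end{align*}
By \eqref{equi}, the last integral is at most $2\s\E(z,0)$ in absolute value. The set $\{\abs s\le\s\}$ contributes at most $\s^2\E(z,0)$ to $\int\abs s^3\abs{z'}\,dx$. Therefore
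\begin{equation}\label{count}
\E(z,0)=3\int_{\{\abs s>\s\}}\abs{\sin z}^3\abs{z'}\,dx+o(1).
\end{equation}

Let $\theta=\arcsin\s$. Each component of the open set $\{\abs s>\s\}$ is a bounded interval, with $\abs s=\s$ at both ends. By \eqref{equi}, $z'$ does not vanish on it. So $z$ maps the component monotonically onto an interval $(i\pi+\theta,(i+1)\pi-\theta)$ with $i\in\Z$. Its contribution to \eqref{count} is exactly
\[
3\int_\theta^{\pi-\theta}\sin^3y\,dy=4+o(1).
\]
The number $k_j$ of components is thus finite and bounded in $j$, and $\E(z_j,0)=4k_j+o(1)$.

On each interval of the complement, $z$ stays within $\theta$ of a single multiple of $\pi$. This multiple changes by $\pm\pi$ across each of the $k_j$ components. It starts at $0$ and ends at $\ell\pi$, so $k_j\equiv\ell\pmod2$. Since $4k_j\to E_*$, the sequence $k_j$ is eventually constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quant}]
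Take $\ell$ and $\vec\fy(t)$ from Proposition~\ref{rad}. Then $\vec a(t)\in\HH_\ell$, and the second limit in \eqref{alim} is part of \eqref{radlim}. It implies that $\E_{t/2}^\infty(\vec a(t))\to0$. By \eqref{lip}, \eqref{radlim} and \eqref{Estar}, we also have $\E_0^{t/2}(\vec a(t))\to E_*$. Proposition~\ref{PS} and Lemma~\ref{ode} show that $E_*=4k$ with $k\equiv\ell\pmod2$. Statements $(a)$ and $(b)$ now follow from Proposition~\ref{rad} and the bound $E_*\le\E(\vec\psi)$.
\end{proof}

It remains to use the hypothesis on the energy.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{quant} with $n=1$ and $\E(\vec\psi)<12$. We claim that $k=\ell=1$.

If $T_*=\infty$, then $\ell=1$, so $k$ is odd. Since $4k<12$, we get $k=1$.

If $T_*=0$, then $k\ge1$ and
\[
12>4k+\E(\vec\fy)\ge4k+4\abs{\ell-1}.
\]
An even $\ell$ would give $k\ge2$ and $\abs{\ell-1}\ge1$, which is impossible. So $\ell$ and $k$ are odd, and the inequality forces $k=\ell=1$. In particular $\vec\fy\in\HH_0$ and $\E(\vec\fy)=\E(\vec\psi)-4=\eta$.

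In both cases $\vec a\in C(I;\HH_1)$ and $\E(\vec a(t))\to4$. Lemma~\ref{var} provides a continuous $\la:I\to(0,\infty)$ such that
\[
\vec\epsilon(t):=\vec\psi(t)-\vec\fy(t)-(Q(\cdot/\la(t)),0)\in\HH_0
\]
tends to zero in $H\times L^2$ as $t\to T_*$. Combining this with \eqref{alim}, we find
\[
\|Q-\pi\|_{H(r\ge t/(2\la(t)))}=\|Q(\cdot/\la(t))-\pi\|_{H(r\ge t/2)}\to0.
\]
Hence $\la(t)/t\to0$ as $t\to T_*$. This proves part $(2)$. Undoing the time reversal in \eqref{conv}, which changes the sign of the second component of $\vec\fy$, proves part $(1)$.
\end{proof}

\begin{rem}
The same count recovers the global existence and scattering statement of \cite[Theorem~1.1]{CKLS1}, which was an input to the original proof. Let $n=0$ and $\E(\vec\psi)<2\E(Q)$. Blow-up would require $k\ge1$ and $4k+4\abs\ell<8$. This means $k=1$ and $\ell=0$, which have different parities. So the solution is global, and then $k$ is even and less than $2$. Thus $k=0$, and Lemma~\ref{small} gives $\|\vec\psi(t)-\vec\fy(t)\|_{H\times L^2}\to0$ for a solution $\vec\fy$ of \eqref{lin}.
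\end{rem}

\end{document}
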